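\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{\bf A short proof of the tensor factorization\\
for the alternating central extension of $U^+_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U^+_q$ be the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, and let $\mathcal U^+_q$ be its alternating central extension. Terwilliger proved that an explicit map $\mathcal U^+_q\to U^+_q\otimes\mathbb F[z_1,z_2,\ldots]$ is an algebra isomorphism. We give a short proof of this theorem. Some of the defining relations of $\mathcal U^+_q$ form a linear system for four power series. By inspecting constant terms, we show that every solution is a multiple of the one given by the alternating elements of $U^+_q$. The coefficients of the multiplier provide the inverse map. No reduction rules, centrality computations, or dimension counts are needed for this. As applications we recover the center and the PBW basis of $\mathcal U^+_q$.
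\end{abstract}

\section{Introduction}

In the study of integrable models with a boundary, the $q$-Onsager algebra is accompanied by a current algebra, which Baseilhac and Shigechi presented by generators and relations \cite{basnc}. Terwilliger \cite{altCE} examined a limiting case of this pair. In that case the $q$-Onsager algebra becomes the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$, and the current algebra becomes an algebra $\mathcal U^+_q$ called the alternating central extension of $U^+_q$.
\medskip

\noindent Here is some background. Rosso \cite{rosso} embedded $U^+_q$ in a $q$-shuffle algebra spanned by the words in two letters $x,y$. The words $\cdots xyxy\cdots$ lie in the image \cite{alternating}. They are the alternating elements of $U^+_q$, and they fall into four families
\begin{align*}
\{W_{-n}\}_{n\in\mathbb N},\qquad \{W_{n+1}\}_{n\in\mathbb N},\qquad
\{G_{n+1}\}_{n\in\mathbb N},\qquad \{\tilde G_{n+1}\}_{n\in\mathbb N}.
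\end{align*}
The algebra $\mathcal U^+_q$ has one generator for each alternating element, and its defining relations are some of the relations that these elements satisfy. The main theorem of \cite{altCE}, Theorem~5.17 there, states that the assignment
\begin{align*}
\mathcal W_{-n}&\mapsto\sum_{k=0}^n W_{k-n}\otimes z_k,&
\mathcal W_{n+1}&\mapsto\sum_{k=0}^n W_{n+1-k}\otimes z_k,\\
\mathcal G_{n}&\mapsto\sum_{k=0}^n G_{n-k}\otimes z_k,&
\tilde{\mathcal G}_{n}&\mapsto\sum_{k=0}^n \tilde G_{n-k}\otimes z_k
\end{align*}
gives an algebra isomorphism $\varphi:\mathcal U^+_q\to U^+_q\otimes\mathbb F[z_1,z_2,\ldots]$. In these formulas $G_0$, $\tilde G_0$, $z_0$ are equal to $1$.
\medskip

\noindent The proof in \cite{altCE} rests on the centrality of certain quadratic elements $Z^\vee_n$. To establish it, one derives eight further families of relations, solves for fourteen reduction rules, and uses the rules to evaluate the commutators with $Z^\vee_n$. The inverse of $\varphi$ is then built using a nonlinear change of the central variables and a recursion for the generators. Baseilhac \cite{basFM} later proved the further relations in detail and gave a Freidel--Maillet presentation of $\mathcal U^+_q$, taking the tensor factorization from \cite{altCE}. A smaller presentation of $\mathcal U^+_q$ appears in \cite{compact}. The $q$-Onsager version of the theorem is proved in \cite{onsager}, again by way of explicit central elements.
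\medskip

\noindent Our argument runs as follows. Collect the generators of $\mathcal U^+_q$ into a quadruple $\mathcal K$ of power series in $t$. Once $\mathcal W_0,\mathcal W_1$ are regarded as given, the first three defining relations are linear in $\mathcal K$. The alternating elements of $U^+_q$ form a quadruple $K$, and a homomorphism $\imath:U^+_q\to\mathcal U^+_q$ turns $K$ into a second solution of the same linear system. Setting $t=0$ shows that the constant term of any solution is a multiple of the constant term of $\imath(K)$. Subtracting this multiple of $\imath(K)$, dividing by $t$, and repeating, we get
\begin{align*}
\mathcal K=Z(t)\,\imath(K).
\end{align*}
The inverse of $\varphi$ sends $z_n$ to the coefficient of $t^n$ in $Z(t)$. The centrality of $Z^\vee_n$ comes out as a corollary.
\medskip

\noindent This is modeled on the familiar principle that an intertwiner is unique up to a scalar factor. For the $q$-Onsager algebra, the intertwiner point of view and the question of uniqueness appear in \cite{basnc}. What we add is a form of the principle that holds in an arbitrary algebra, with a centralizer in place of the scalars, and the observation that it inverts $\varphi$.
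\medskip

\noindent The hypotheses on $\mathbb F$ and $q$ are those of \cite{altCE}, and no result of that paper is assumed. Like \cite{altCE}, we start from the basic properties of the alternating elements found in \cite{alternating}. We reprove these properties, so that the only result quoted for the main theorem is Rosso's embedding, which is needed to define the alternating elements.
\medskip

\noindent Sections 2 and 3 introduce $U^+_q$ and $\mathcal U^+_q$, and Section 4 proves the main theorem. Sections 5 and 6 apply it to the center and the PBW basis. Section 7 is an appendix about the alternating words, independent of Sections 3--6.

\section{The algebra $U^+_q$}

Throughout, $\mathbb N=\{0,1,2,\ldots\}$ and $\mathbb F$ is an arbitrary field. Algebras are associative, unital, and over $\mathbb F$. The scalar $q\in\mathbb F$ is nonzero and not a root of unity, so $q^n\pm q^{-n}\neq0$ for $n\geq1$. For nonzero $r\in\mathbb F$ write $[X,Y]_r=rXY-r^{-1}YX$, and abbreviate $[X,Y]=[X,Y]_1$. The indeterminates $s,t$ commute with everything, and linear maps act on power series coefficientwise. A power series with constant term $1$ is invertible.

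\begin{definition}\rm
The algebra $U^+_q$ has generators $A,B$, subject to the {\it $q$-Serre relations}
\begin{align*}
[A,[A,[A,B]_q]_{q^{-1}}]=0,\qquad\qquad [B,[B,[B,A]_q]_{q^{-1}}]=0.
\end{align*}
\end{definition}

\noindent Let $\mathbb V$ be the vector space whose basis is the set of words in $x,y$, including the empty word $1$. The {\it $q$-shuffle product} $u\star v$ of two words is a weighted sum over all ways to interleave $u$ with $v$. Each time a letter of $v$ stands anywhere to the left of a letter of $u$, the weight acquires a factor $q^2$ if the two letters are equal, and $q^{-2}$ if they differ.

\begin{proposition}\label{prop:rosso}
{\rm (See \cite[Theorem~15]{rosso}, and \cite[Section~4]{alternating} for this formulation.)}
The product $\star$ makes $\mathbb V$ an algebra, and $A\mapsto x$, $B\mapsto y$ defines an injective algebra homomorphism $U^+_q\to\mathbb V$.
\end{proposition}

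\noindent We identify $U^+_q$ with its image in $\mathbb V$. For $n\in\mathbb N$, use concatenation to form the words
\begin{align*}
W_{-n}=(xy)^nx,\qquad W_{n+1}=(yx)^ny,\qquad G_n=(yx)^n,\qquad \tilde G_n=(xy)^n.
\end{align*}
The nonempty ones are called {\it alternating}. Put $K=(W^-,W^+,G,\tilde G)$, where
\begin{align*}
W^-(t)&=\sum_{n\in\mathbb N}W_{-n}t^n,& W^+(t)&=\sum_{n\in\mathbb N}W_{n+1}t^n,\\
G(t)&=\sum_{n\in\mathbb N}G_nt^n,& \tilde G(t)&=\sum_{n\in\mathbb N}\tilde G_nt^n.
\end{align*}
The constant term of $K$ is $(A,B,1,1)$.

\begin{definition}\label{def:rel}\rm
Let $a,b$ be elements of an algebra $\mathcal A$, and let $(w^-,w^+,g,\tilde g)$ be a quadruple in $\mathcal A[[t]]^4$. The {\it linear relations for $a,b$} are
\begin{align}
t[a,w^+]&=t[w^-,b]=(1-q^{-2})(\tilde g-g),\label{eq:L1}\\
[a,g]_q&=[\tilde g,a]_q=(q-q^{-1})w^-,\label{eq:L2}\\
[g,b]_q&=[b,\tilde g]_q=(q-q^{-1})w^+.\label{eq:L3}
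\end{align}
The {\it quadratic relations} are
\begin{align}
[X(s),X(t)]&=0, && X\in\{w^-,w^+,g,\tilde g\},\label{eq:Q1}\\
s[X(s),Y(t)]+t[Y(s),X(t)]&=0, && X\in\{w^-,w^+\},\ Y\in\{g,\tilde g\},\label{eq:Q2}\\
[X(s),Y(t)]+[Y(s),X(t)]&=0, && (X,Y)\in\{(w^-,w^+),(\tilde g,g)\}.\label{eq:Q3}
\end{align}
\end{definition}

\begin{lemma}\label{lem:alt}
{\rm (See \cite[Sections~5,~8]{alternating}.)}
The alternating words belong to $U^+_q$. The quadruple $K$ satisfies the linear relations for $A,B$ and the quadratic relations. Moreover
\begin{align}
G(q^{-1}t)\star\tilde G(qt)-qt\,W^-(q^{-1}t)\star W^+(qt)=1.\label{eq:det}
\end{align}
\end{lemma}

\noindent The Appendix contains a proof. From here on, products in $U^+_q$ are usually written without $\star$.

\section{The algebra $\mathcal U^+_q$}

\begin{definition}\label{def:calU}\rm
(See \cite[Definition~3.1]{altCE}.)
The algebra $\mathcal U^+_q$ has the {\it alternating generators} $\mathcal W_{-n}$, $\mathcal W_{n+1}$, $\mathcal G_{n+1}$, $\tilde{\mathcal G}_{n+1}$ $(n\in\mathbb N)$. Put $\mathcal G_0=\tilde{\mathcal G}_0=1$, and form the quadruple $\mathcal K=(\mathcal W^-,\mathcal W^+,\mathcal G,\tilde{\mathcal G})$ in the same way as $K$. The defining relations say that $\mathcal K$ satisfies the linear relations for $\mathcal W_0,\mathcal W_1$ and the quadratic relations.
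\end{definition}

\noindent The definition in \cite{altCE} lists these relations coefficient by coefficient. Its first three lines are the coefficients of $t^{k+1}$ in \eqref{eq:L1}--\eqref{eq:L3}, whose constant terms hold trivially. Its other eight lines are the nontrivial coefficients of \eqref{eq:Q1}--\eqref{eq:Q3}.
\medskip

\noindent Let $z_1,z_2,\ldots$ be commuting indeterminates, and put $z(t)=1+\sum_{n\geq1}z_nt^n$. We view $U^+_q$ and $\mathbb F[z_1,z_2,\ldots]$ as subalgebras of their tensor product. In this notation, the map $\varphi$ from the Introduction takes the following form.

\begin{lemma}\label{lem:varphi}
There is an algebra homomorphism $\varphi:\mathcal U^+_q\to U^+_q\otimes\mathbb F[z_1,z_2,\ldots]$ such that $\varphi(\mathcal K)=z(t)K$.
\end{lemma}
\begin{proof}
The quadruple $z(t)K$ has constant term $(A,B,1,1)$. Since $z(t)$ is central, replacing $K$ by $z(t)K$ multiplies each linear relation for $A,B$ by $z(t)$, and each quadratic relation by $z(s)z(t)$. So these relations hold for $z(t)K$, by Lemma \ref{lem:alt}.
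\end{proof}

\noindent The next fact is obtained in \cite[Lemma~5.14]{altCE} from the centrality of $Z^\vee_1$. Here is a direct proof.

\begin{lemma}\label{lem:iota}
There is an algebra homomorphism $\imath:U^+_q\to\mathcal U^+_q$ such that $\imath(A)=\mathcal W_0$ and $\imath(B)=\mathcal W_1$.
\end{lemma}
\begin{proof}
The operators $D_r:X\mapsto[\mathcal W_0,X]_r$ commute with each other, and $D_q+D_{q^{-1}}=(q+q^{-1})D_1$. By \eqref{eq:Q1} we have $D_1\mathcal W_{-1}=0$. The coefficients of $t$ in \eqref{eq:L1}, \eqref{eq:L2} give
\begin{align*}
D_1\mathcal W_1=(1-q^{-2})(\tilde{\mathcal G}_1-\mathcal G_1),\qquad
D_q\mathcal G_1=-D_{q^{-1}}\tilde{\mathcal G}_1=(q-q^{-1})\mathcal W_{-1}.
\end{align*}
Therefore
\begin{align*}
D_qD_{q^{-1}}D_1\mathcal W_1=-(1-q^{-2})(q-q^{-1})(D_q+D_{q^{-1}})\mathcal W_{-1}=0.
\end{align*}
This is the first $q$-Serre relation for $\mathcal W_0,\mathcal W_1$. For the second, exchange $\mathcal W_0\leftrightarrow\mathcal W_1$, $\mathcal W_{-1}\leftrightarrow\mathcal W_2$, $\mathcal G_1\leftrightarrow\tilde{\mathcal G}_1$ and use \eqref{eq:L3} in place of \eqref{eq:L2}.
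\end{proof}

\section{The map $\varphi$ and its inverse}

The following lemma is the key step.

\begin{lemma}\label{lem:key}
Let $a,b$ be elements of an algebra $\mathcal A$, and let $C$ consist of the elements of $\mathcal A$ that commute with both. Suppose that $L,L'\in\mathcal A[[t]]^4$ satisfy the linear relations for $a,b$, and that $L$ has constant term $(a,b,1,1)$. Then $L'=c(t)L$ for some $c(t)\in C[[t]]$.
\end{lemma}
\begin{proof}
Write $L'=(w^-,w^+,g,\tilde g)$ and $c_0=g(0)$, and set $t=0$ in the linear relations. From \eqref{eq:L1} we get $\tilde g(0)=c_0$. Since
\begin{align*}
[X,Y]_q-[Y,X]_q=(q+q^{-1})[X,Y],
\end{align*}
the left equalities in \eqref{eq:L2}, \eqref{eq:L3} say that $c_0\in C$. The right equalities then give $w^-(0)=c_0a$ and $w^+(0)=c_0b$. Hence
\begin{align*}
L'=c_0L+tL''
\end{align*}
for some $L''\in\mathcal A[[t]]^4$. The linear relations are preserved by left multiplication by $c_0$, by subtraction, and by cancelling a factor $t$. So they hold for $L''$, and we may repeat the step with $L''$ in place of $L'$. Continuing in this way, we obtain $c_0,c_1,\ldots\in C$ such that $L'=\sum_{n\in\mathbb N}c_nt^nL$.
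\end{proof}

\begin{theorem}\label{thm:main}
The map $\varphi$ is an algebra isomorphism. Its inverse sends $A\mapsto\mathcal W_0$, $B\mapsto\mathcal W_1$, and $z_n\mapsto Z_n$ for $n\geq1$, where
\begin{align*}
Z(t)=\sum_{n\in\mathbb N}Z_nt^n=\mathcal G(t)\,\imath\bigl(G(t)\bigr)^{-1}.
\end{align*}
\end{theorem}
\begin{proof}
Both $\imath(K)$ and $\mathcal K$ satisfy the linear relations for $\mathcal W_0,\mathcal W_1$. Apply Lemma \ref{lem:key} with $L=\imath(K)$ and $L'=\mathcal K$. The third entries show that $c(t)=Z(t)$. Thus
\begin{align}
\mathcal K=Z(t)\,\imath(K),\label{eq:fact}
\end{align}
and each $Z_n$ commutes with $\imath(U^+_q)$. Note that $Z_0=1$. By \eqref{eq:Q1} for $\mathcal G$ and for $G$,
\begin{align*}
0=[\mathcal G(s),\mathcal G(t)]=[Z(s),Z(t)]\;\imath\bigl(G(s)G(t)\bigr).
\end{align*}
The last factor is invertible, so the $Z_n$ commute with each other. Consequently $\imath$ extends to an algebra homomorphism $\phi:U^+_q\otimes\mathbb F[z_1,z_2,\ldots]\to\mathcal U^+_q$ with $\phi(z(t))=Z(t)$.

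By \eqref{eq:fact} we have $\phi(\varphi(\mathcal K))=Z(t)\imath(K)=\mathcal K$, so $\phi\circ\varphi$ is the identity. The map $\varphi\circ\phi$ fixes $A,B$ and hence all of $U^+_q$. It therefore sends $z(t)$ to
\begin{align*}
\varphi(Z(t))=z(t)G(t)\,G(t)^{-1}=z(t).
\end{align*}
So $\varphi\circ\phi$ is the identity as well.
\end{proof}

\noindent We can now read off the central elements on which the proof in \cite{altCE} is based. They are defined by
\begin{align*}
\sum_{n\in\mathbb N}Z^\vee_nt^n=\mathcal G(q^{-1}t)\tilde{\mathcal G}(qt)-qt\,\mathcal W^-(q^{-1}t)\mathcal W^+(qt).
\end{align*}

\begin{corollary}\label{cor:Zvee}
For $n\in\mathbb N$ the elements $Z_n$, $Z^\vee_n$ are central in $\mathcal U^+_q$, and
\begin{align}
Z^\vee_n=\sum_{k=0}^nZ_kZ_{n-k}q^{n-2k}.\label{eq:Zvee}
\end{align}
\end{corollary}
\begin{proof}
The $Z_n$ are central by Theorem \ref{thm:main}. By \eqref{eq:det} and \eqref{eq:fact}, the series defining the $Z^\vee_n$ equals $Z(q^{-1}t)Z(qt)$.
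\end{proof}

\begin{note}\rm
Equation \eqref{eq:Zvee}, solved for $Z_n$, is the recursion that defines $Z_n$ in \cite[Definition~5.6]{altCE}. So our $Z_n$ and $\phi$ agree with those of \cite{altCE}, and we have proved \cite[Theorem~5.17]{altCE} exactly as stated there.
\end{note}

\begin{note}\rm
The only quadratic relations of $\mathcal U^+_q$ used above are
\begin{align*}
[\mathcal W_0,\mathcal W_{-1}]=0,\qquad[\mathcal W_1,\mathcal W_2]=0,\qquad[\mathcal G(s),\mathcal G(t)]=0.
\end{align*}
So Theorem \ref{thm:main} also holds for the algebra defined by these and the linear relations, and the other quadratic relations are redundant. A closely related reduction was obtained in \cite{compact} by computing with root vectors.
\end{note}

\section{The center of $\mathcal U^+_q$}

To describe the whole center we need the following fact. In \cite[Lemma~6.1]{altCE} it is attributed to a personal communication from Yamane, so we include a proof.

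\begin{lemma}\label{lem:center}
Every central element of $U^+_q$ is a scalar.
\end{lemma}
\begin{proof}
Let $u\neq0$ be central. Passing to a homogeneous component, we may assume that each word in $u$ has $i$ letters $x$ and $j$ letters $y$. Choose a word $x^rw$ whose coefficient $c$ in $u$ is nonzero, with $r\in\mathbb N$ maximal. By maximality, the word $x^{r+1}w$ can arise from a word of $u$ only by inserting $x$ in one of the first $r+1$ positions. Its coefficients in $x\star u$ and $u\star x$ are therefore
\begin{align*}
c\sum_{p=0}^rq^{2p},\qquad\qquad
c\sum_{p=0}^rq^{2(i-j-p)}=c\,q^{2(i-j-r)}\sum_{p=0}^rq^{2p}.
\end{align*}
They are equal and $q$ is not a root of unity, so $r=i-j$. Likewise, the longest initial run of $y$ in a word of $u$ has length $j-i$. Both lengths are nonnegative, so both are zero. Hence only the empty word occurs in $u$.
\end{proof}

\begin{proposition}
{\rm (See \cite[Section~6]{altCE}.)}
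The center $\mathcal Z$ of $\mathcal U^+_q$ is a polynomial algebra on $\{Z_n\}_{n\geq1}$, and also on $\{Z^\vee_n\}_{n\geq1}$. The map $\imath$ is injective, and multiplication gives an algebra isomorphism $\imath(U^+_q)\otimes\mathcal Z\to\mathcal U^+_q$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:center}, the center of $U^+_q\otimes\mathbb F[z_1,z_2,\ldots]$ is $\mathbb F[z_1,z_2,\ldots]$. Applying $\phi$ gives every assertion except the one about $Z^\vee_n$. That one follows from \eqref{eq:Zvee}, which expresses $Z^\vee_n$ as $(q^n+q^{-n})Z_n$ plus a polynomial in $Z_1,\ldots,Z_{n-1}$.
\end{proof}

\section{The PBW basis for $\mathcal U^+_q$}

A linearly ordered subset of an algebra is a {\it PBW basis} if the weakly increasing products of its elements, including the empty product, form a linear basis. Grade $U^+_q$ by $\deg A=\deg B=1$. By Damiani's theorem \cite[p.~308]{damiani}, it has a PBW basis of homogeneous elements, with two of each odd degree and one of each positive even degree.
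\medskip

\noindent The {\it type} of an alternating generator is the entry of $\mathcal K$ in which it occurs. Order the types by $\mathcal W^-<\mathcal G<\tilde{\mathcal G}<\mathcal W^+$. As in \cite{altCE}, we prove the next result by showing that the increasing products span, and then counting. The spanning step uses the series listed in the Appendix in place of explicit reduction rules.

\begin{theorem}
{\rm (See \cite[Theorem~10.2]{altCE}.)}
The alternating generators, in any linear order that refines the order of their types, form a PBW basis for $\mathcal U^+_q$.
\end{theorem}
\begin{proof}
Let $X>Y$ be types, and let $M$ be the span of the coefficients of all $X'(s)Y'(t)$, where $X',Y'$ are types and $X'<X$. We claim that the image $R$ of $X(s)Y(t)$ in $(\mathcal U^+_q/M)[[s,t]]$ is zero. Choose two series from the Appendix as follows:
\begin{align*}
\renewcommand{\arraystretch}{1.3}
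\begin{array}{c|cccccc}
X,Y&\mathcal G,\mathcal W^-&\tilde{\mathcal G},\mathcal W^-&\mathcal W^+,\tilde{\mathcal G}&\mathcal W^+,\mathcal G&\mathcal W^+,\mathcal W^-&\tilde{\mathcal G},\mathcal G\\ \hline
\text{first}&P_4&P_4^*&\sigma P_4&\sigma P_4^*&P_5&P_6\\
\text{second}&P_3&P_3^*&\sigma P_3&\sigma P_3^*&P_7&P_8
\end{array}
\end{align*}
Each such series $P$ is symmetric in $s,t$ by Lemma \ref{lem:sym}. By \eqref{eq:fact}, replacing $K$ by $\mathcal K$ in $P$ gives $Z(s)Z(t)\imath(P)$, which is again symmetric. Modulo $M$, the first series then becomes $R$ or $q^2R$, and the second becomes $sR$ or $tR$. Since both are symmetric, $(s-t)R=0$. So $R=0$, as claimed.

Now take a product of generators in which the types of two adjacent factors decrease. By the claim, it is a linear combination of shorter products and of products of the same length whose sequence of types is lexicographically smaller. Generators of equal type commute by \eqref{eq:Q1}. By induction, the weakly increasing products span $\mathcal U^+_q$.

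Put $\deg z_n=2n$, and grade $\mathcal U^+_q$ by means of $\varphi$. By Damiani's theorem its Hilbert series is $\prod_{n\geq1}(1-\lambda^n)^{-2}$. The alternating generators are homogeneous, with two of each positive degree. So in each degree the number of weakly increasing products equals the dimension, and these products form a basis.
\end{proof}

\section{Appendix: The relations among the alternating words}

In this appendix we prove Lemma \ref{lem:alt}, working in the $q$-shuffle algebra $\mathbb V$. The induction on word length and the final recursion are taken from \cite{alternating}. We condense the induction using letter-deletion maps, which are well known; see \cite[Section~8]{post}.
\medskip

\noindent Let $\partial_x$ be the linear map on $\mathbb V$ that deletes the initial $x$ from a word beginning with $x$, and sends all other words to $0$. Define $\partial_y$ similarly. For a word $u$, let $m$ be its number of letters $x$ minus its number of letters $y$. The first letter of an interleaving of $u$ with $v$ comes from $u$ or from $v$, so
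\begin{align}
\begin{split}
\partial_x(u\star v)&=\partial_xu\star v+q^{2m}\,u\star\partial_xv,\\
\partial_y(u\star v)&=\partial_yu\star v+q^{-2m}\,u\star\partial_yv.
\end{split}\label{eq:leib}
\end{align}
For the entries of $K=(W^-,W^+,G,\tilde G)$ we have $m=1,-1,0,0$ respectively, and
\begin{align}
\partial_xK=(G,0,0,tW^+),\qquad\qquad\partial_yK=(0,\tilde G,tW^-,0).\label{eq:dK}
\end{align}

\noindent Two symmetries are visible from the definition of $\star$. Exchanging $x,y$ is an automorphism $\sigma$, which swaps $W^-\leftrightarrow W^+$ and $G\leftrightarrow\tilde G$. Reversing words is an antiautomorphism $S$, which fixes $W^\pm$ and swaps $G\leftrightarrow\tilde G$. For $P\in\mathbb V[[s,t]]$ put $P^*(s,t)=S(P(t,s))$. Call $P$ {\it symmetric} if $P(s,t)=P(t,s)$. For entries $X,Y$ of $K$ write $(X|Y)=X(s)\star Y(t)$, and define
\begin{align*}
P_1&=(G|G),& P_5&=(W^-|W^+)+(W^+|W^-),\\
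P_2&=(W^-|W^-),& P_6&=(G|\tilde G)+(\tilde G|G),\\
P_3&=s(W^-|G)+t(G|W^-),& P_7&=t(W^-|W^+)+s(W^+|W^-)-(1-q^{-2})(G|\tilde G),\\
P_4&=q^2(W^-|G)+(G|W^-),& P_8&=s(G|\tilde G)+t(\tilde G|G)+(q^2-1)st(W^-|W^+).
\end{align*}
The series $P_8$ is needed only in Section 6. Observe that
\begin{align*}
P_3^*&=s(W^-|\tilde G)+t(\tilde G|W^-),&\sigma P_3^*&=s(W^+|G)+t(G|W^+),\\
P_4^*&=(W^-|\tilde G)+q^2(\tilde G|W^-),&\sigma P_4^*&=(W^+|G)+q^2(G|W^+).
\end{align*}

\begin{lemma}\label{lem:sym}
For $1\leq i\leq8$ the series $P_i$, $P_i^*$, $\sigma P_i$, $\sigma P_i^*$ are symmetric.
\end{lemma}
\begin{proof}
Let $\varepsilon(P)$ be the coefficient of the empty word in $P$. From \eqref{eq:leib}, \eqref{eq:dK} we obtain
\begin{align*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
P&\varepsilon(P)&\partial_xP&\partial_yP\\ \hline
P_1&1&0&P_3\\
P_2&0&P_4&0\\
P_3&0&(s+t)P_1&(1+q^{-2})stP_2\\
P_4&0&(1+q^2)P_1&(s+t)P_2\\
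P_5&0&q^{-2}\sigma P_4^*&q^{-2}P_4^*\\
P_6&2&\sigma P_3^*&P_3^*\\
P_7&q^{-2}-1&q^{-2}\sigma P_3^*&q^{-2}(s+t)P_4^*-P_3^*\\
P_8&s+t&st\,\sigma P_4^*&(s+t)P_3^*-q^{-2}stP_4^*
\end{array}
\end{align*}
We show by induction on $n$ that, in all the series of the lemma, each word of length $n$ has a coefficient that is symmetric in $s,t$. It is enough to treat the $P_i$, because $\sigma$ and $S$ permute the words of length $n$. The column $\varepsilon(P)$ settles $n=0$. The coefficient of a word $xw$ (resp.\ $yw$) in $P_i$ is the coefficient of $w$ in $\partial_xP_i$ (resp.\ $\partial_yP_i$). This is symmetric by the table and induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alt}]
The relations \eqref{eq:Q1} state that $P_1,P_2,\sigma P_1,\sigma P_2$ are symmetric. The relations \eqref{eq:Q2} state this for $P_3,P_3^*,\sigma P_3,\sigma P_3^*$, and \eqref{eq:Q3} for $P_5,P_6$. The equations $P_7(0,t)=P_7(t,0)$ and $P_4(0,t)=P_4(t,0)$ give
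\begin{align*}
t[A,W^+]=(1-q^{-2})(\tilde G-G),\qquad\qquad[A,G]_q=(q-q^{-1})W^-.
\end{align*}
Applying $\sigma$ and $S$ yields the rest of \eqref{eq:L1}--\eqref{eq:L3}.

Next put $\Delta=(G|\tilde G)-t(W^-|W^+)$. Then
\begin{align*}
\varepsilon(\Delta)=1,\qquad\partial_x\Delta=0,\qquad\partial_y\Delta=(s-q^{-2}t)(W^-|\tilde G).
\end{align*}
So no nonempty word occurs in $\Delta(q^{-1}t,qt)$, and this proves \eqref{eq:det}.

Finally, let $n\geq1$ and assume that the alternating words of length less than $2n$ lie in $U^+_q$, as they do for $n=1$. The coefficients of $t^n$ in \eqref{eq:L1} and \eqref{eq:det} show that $U^+_q$ contains $\tilde G_n-G_n$ and $q^{-n}G_n+q^n\tilde G_n$. Since $q^n+q^{-n}\neq0$, it contains $G_n$ and $\tilde G_n$. By \eqref{eq:L2}, \eqref{eq:L3} it also contains $W_{-n}$ and $W_{n+1}$. By induction, $U^+_q$ contains every alternating word.
\end{proof}

\end{document}
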